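\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\s}[1]{\mathrm{\Sigma}_{#1}\mathrm{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{C}P}
\newcommand{\ddb}{i\partial\bar\partial}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\numberwithin{equation}{section}

\title{Harmonic Spinors and Total Scalar Curvature on K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classical estimates for the Dirac operator of a compact K\"ahler spin manifold require the scalar curvature to be positive at every point. We determine what remains of them when only the total scalar curvature is positive. The vanishing theorem of Lichnerowicz remains true: a compact K\"ahler spin manifold with a nontrivial harmonic spinor has pseudoeffective canonical bundle. This follows from a vanishing theorem, in all degrees, for the roots of the canonical bundle of a uniruled K\"ahler manifold. The eigenvalue estimates, in contrast, do not survive. In complex dimension at least two, every K\"ahler class contains metrics with arbitrarily many arbitrarily small nonzero Dirac eigenvalues.

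\vspace{0.1cm}

keywords: Dirac operator, harmonic spinor, total scalar curvature, uniruled manifold, minimal model program, small eigenvalues.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper deals with the Dirac operator $D$ of a compact K\"ahler spin manifold $(M^{2m},g,J)$ whose scalar curvature $S$ is positive only on average.

In 1963, A.~Lichnerowicz, \cite{lich}, showed that a compact spin manifold with $S>0$ has no harmonic spinors. Th.~Friedrich, \cite{fr}, turned this into a sharp eigenvalue estimate in 1980. The sharp form for K\"ahler metrics was found in 1986 by K.-D.~Kirchberg, \cite{kirch86}: the eigenvalues $\lambda$ of $D$ satisfy
\begin{equation}\label{kirch}
\lambda^2\geq\frac{m+1}{4m}\inf_M S \quad (m \text{ odd}),\qquad \lambda^2\geq\frac{m}{4(m-1)}\inf_M S \quad (m \text{ even}).
\end{equation}
Finer estimates hold on each summand of the splitting $\mathrm{\Sigma M}=\oplus_{r=0}^m\s{r}$ of the spinor bundle, \cite{kirch90}, \cite{hij}. The cases of equality are governed by K\"ahlerian twistor spinors. They were classified by A.~Moroianu, \cite{am1}, \cite{am2}, for \eqref{kirch}, and by M.~Pilca, \cite{pilca}, for the finer estimates on simply connected manifolds.

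None of these estimates gives information once $S$ takes a negative value. For $m=1$ this defect can be removed. Ch.~B\"ar, \cite{baer}, proved in 1992 that $\lambda^2\geq 4\pi/\mathrm{area}$ for every metric on the two-sphere, which is \eqref{kirch} with $\inf S$ replaced by the mean value of $S$. On any compact Riemann surface, the nonzero eigenvalues are bounded away from zero in terms of the K\"ahler class, by results of J.~Lott, \cite{lott}, and B.~Ammann, \cite{ammann}. The mean value of $S$ depends only on the K\"ahler class in every dimension. This leads to two questions. Does positive \emph{total} scalar curvature exclude harmonic spinors? Does the K\"ahler class bound the nonzero eigenvalues from below?

N.~Hitchin, \cite{hitchin}, identified the harmonic spinors in $\s{r}$ with $H^r(M,K_M^{1/2})$. For $r=0$ and $r=m$ the first question is therefore answered by a theorem of S.-T.~Yau, \cite{yau74}: positive total scalar curvature forces all plurigenera to vanish. For Fano manifolds it is answered by Kodaira's vanishing theorem, and for $m=2$ by the classification of surfaces. In the intermediate degrees the Bochner method needs a pointwise sign, and recent work shows that a better choice of K\"ahler metric need not provide one. Z.~Sha, \cite{sha}, found K\"ahler classes of positive total scalar curvature which contain no metric with $S>0$. Z.~Sha and J.~Wang, \cite{sw}, constructed uniruled manifolds on which every K\"ahler metric has negative total scalar curvature.

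Our main result answers the first question, under a weaker hypothesis (see Theorem~\ref{main}):

\begin{Theorem}\label{intro1}
Let $(M,g,J)$ be a compact K\"ahler spin manifold carrying a nontrivial harmonic spinor. Then the canonical bundle of $M$ is pseudoeffective; equivalently, $M$ is not uniruled. In particular
\[\int_M S\,dv_g\leq 0.\]
If equality holds, then the K\"ahler class of $g$ contains a Ricci-flat metric with a nontrivial parallel spinor.
\end{Theorem}

More generally, we show that on a uniruled compact K\"ahler manifold every line bundle numerically equivalent to $tK_M$, with $0<t<1$, has no cohomology in any degree (Theorem~\ref{roots}). For projective manifolds there is a $\mathrm{Spin}^c$ version, which is sharp on $\PP^m$ (Theorem~\ref{twisted}). We also prove that the number of harmonic spinors in each $\s{r}$ is invariant under bimeromorphic maps preserving the spin structure (Theorem~\ref{bimer}). Example~\ref{example} exhibits a spin manifold to which Theorem~\ref{intro1} applies, although the argument of Lichnerowicz fails for each of its K\"ahler metrics.

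The second question has a negative answer on every manifold of dimension $m\geq2$ (see Theorem~\ref{small}):

\begin{Theorem}\label{intro2}
Let $(M^{2m},g,J)$ be a compact K\"ahler spin manifold with $m\geq 2$ and let $U\subset M$ be a nonempty open set. There is a sequence of K\"ahler metrics in the class of $g$, all equal to $g$ outside $U$, along which the $k$-th positive eigenvalue of $D^2$ on $\s{r}$ tends to zero for every $k\geq1$ and every $0\leq r\leq m$.
\end{Theorem}

Thus, in a K\"ahler class of positive total scalar curvature the Dirac operator is always invertible, but it is uniformly invertible only if $m=1$.

The proof of Theorem~\ref{intro1} uses the minimal model program in place of the Weitzenb\"ock formula. We show that the cohomology of $K^{1/2}$ is unchanged by divisorial contractions and flips, and that it vanishes on a Mori fibre space. Comparing two models on a common resolution by means of the Kawamata--Viehweg theorem is a standard technique, \cite{km}, and for variations of GIT quotients an invariance of this kind follows from C.~Teleman's quantization theorem, \cite{teleman}. The new point is that, for $0<t<1$, the comparison for $tK$ involves a \emph{convex combination} of the discrepancies of the two models. The link between total scalar curvature and uniruledness is due to G.~Heier and B.~Wong, \cite{hw}, in the projective case and rests on a theorem of W.~Ou, \cite{ou}, in general.

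In \S\ref{prelim} we fix the notation and state the results that we quote. In \S\ref{mmp} we follow the roots of the canonical bundle through the minimal model program. Theorem~\ref{intro1} and its variants are proved in \S\ref{vanishing}. The last section, which depends only on \S\ref{spinors}, contains the proof of Theorem~\ref{intro2}.

\section{Preliminaries: Spinors and Rational Curves on K\"ahler Manifolds}\label{prelim}

\subsection{The Dirac Operator and Dolbeault Cohomology}\label{spinors}

All manifolds are connected. Let $(M,g,J)$ be a compact K\"ahler manifold of complex dimension $m$, with K\"ahler form $\omega$ and canonical bundle $K_M$. Its total scalar curvature is
\begin{equation}\label{total}
\int_M S\,dv_g=-\frac{4\pi}{(m-1)!}\,c_1(K_M)\cdot[\omega]^{m-1}.
\end{equation}
A spin structure amounts to a holomorphic square root $K_M^{1/2}$ of $K_M$. By \cite{hitchin},
\begin{equation}\label{hitchin}
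\s{r}\cong\Lambda^{0,r}M\otimes K_M^{1/2},\qquad D=\sqrt2(\bar\partial+\bar\partial^*),\qquad \ker D\cap\Gamma(\s{r})\cong H^r(M,K_M^{1/2}).
\end{equation}
Hence the dimension $h^r$ of the space of harmonic spinors in $\s{r}$ is the same for all K\"ahler metrics.

We write $\lambda_{r,k}$ for the $k$-th positive eigenvalue of $D^2$ on $\s{r}$, counted with multiplicity. The real or quaternionic structure $\mathfrak{j}:\s{r}\to\s{m-r}$ is an antilinear isometry which commutes with $D$ up to sign. The operator $\bar\partial$ commutes with $D^2$ and is injective on the eigenspaces in $\Gamma(\s{0})$ with positive eigenvalue. Therefore
\begin{equation}\label{susy}
\lambda_{r,k}=\lambda_{m-r,k},\qquad \lambda_{1,k}\leq\lambda_{0,k}.
\end{equation}

In holomorphic coordinates write $\omega=i\sum g_{j\bar k}\,dz_j\wedge d\bar z_k$ and $\delta=\det(g_{j\bar k})$. Up to constants, the volume form is $\delta\,dx$, where $dx$ is the Lebesgue measure, and the squared length of $(dz)^{1/2}:=(dz_1\wedge\dots\wedge dz_m)^{1/2}$ is $\delta^{-1/2}$. So a compactly supported section $\psi=u\,(dz)^{1/2}$ of $\s{0}$ satisfies
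\begin{equation}\label{norms}
\|\psi\|^2=c_m\int|u|^2\sqrt{\delta}\,dx,\qquad \|D\psi\|^2=2c_m\int|\bar\partial u|_g^2\sqrt{\delta}\,dx,
\end{equation}
where $c_m>0$ depends only on $m$.

\subsection{Uniruled Manifolds}

Line bundles and divisors are written additively, and $\equiv$ denotes equality of degrees on all compact curves. A line bundle is \emph{pseudoeffective} if its first Chern class contains a closed positive $(1,1)$-current. A \emph{covering family} is a compact irreducible family of curves whose general member is irreducible and whose union is the whole manifold. A manifold is \emph{uniruled} if it has a covering family of rational curves.

\begin{Theorem}\label{psef}
{\rm(i) (Boucksom--Demailly--P\u aun--Peternell, \cite{bdpp})} A $\QQ$-line bundle on a projective manifold is pseudoeffective if and only if it has nonnegative degree on every covering family.

{\rm(ii) (\cite{bdpp} in the projective case, Ou \cite{ou} in general)} A compact K\"ahler manifold is uniruled if and only if its canonical bundle is not pseudoeffective.
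\end{Theorem}

The next statement allows us to treat manifolds which are not projective.

\begin{Proposition}\label{mrc}
Let $M$ be a uniruled compact K\"ahler manifold. There exist compact K\"ahler manifolds $W$ and $Y$, a modification $p:W\to M$ whose exceptional divisor has simple normal crossings, and a projective surjective morphism $f:W\to Y$ with connected fibres, with the following property. There is a covering family on $W$, contracted by $f$, whose general member $C$ avoids the exceptional divisor of $p$ and satisfies $K_W\cdot C<0$.
\end{Proposition}

\begin{proof}
Let $M\dashrightarrow Y$ be the rational quotient, \cite{campana}, \cite{kmm}, with $Y$ chosen to be a compact K\"ahler manifold. This map is holomorphic and proper over a dense Zariski open subset of $Y$. Its general fibre is a rationally connected projective manifold, and it contracts all rational curves through a very general point. Let $p:W\to M$ be a log resolution of its indeterminacy locus, and let $f:W\to Y$ be the induced morphism. The exceptional divisor of $p$ does not meet the general fibre of $f$. A covering family of rational curves on $M$ therefore lifts to a family on $W$ which is contracted by $f$ and whose general member $C$ avoids this divisor. As $C$ is free, $K_W\cdot C\leq-2$.

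The general fibre of $f$ has no holomorphic forms of positive degree. So any holomorphic $2$-form $\eta$ on $W$ is, over a dense open subset of $Y$, the pull-back of a $2$-form. The latter extends holomorphically to $Y$, since it is a constant multiple of the closed $(2,0)$-current $f_*(\eta\wedge\omega_W^{\,m-\dim Y})$. Thus $f^*:H^0(Y,\Omega^2_Y)\to H^0(W,\Omega^2_W)$ is an isomorphism. By the relative Kodaira criterion of B.~Claudon and A.~H\"oring, \cite{ch}, a fibration between compact K\"ahler manifolds with this property is projective.
\end{proof}

\subsection{The Minimal Model Program}

We use the terminology of \cite{km}. For a $\QQ$-divisor $\Delta\geq0$ on a normal variety $V$, the pair $(V,\Delta)$ is \emph{klt} if $K_V+\Delta$ is $\QQ$-Cartier and, for every resolution $\sigma:T\to V$, all coefficients of $K_T-\sigma^*(K_V+\Delta)$ are larger than $-1$. In particular $\lfloor\Delta\rfloor=0$.

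We need two theorems. The first is the relative Kawamata--Viehweg theorem, see \cite{km} and, for the analytic case, \cite{nak}, \cite{fujino}.

\begin{Theorem}\label{kv}
Let $\pi:T\to Z$ be a projective surjective morphism from a complex manifold to a complex variety. Let $N$ be a $\pi$-nef and $\pi$-big $\QQ$-divisor whose fractional part has simple normal crossing support. Then $R^q\pi_*\OO_T(K_T+\lceil N\rceil)=0$ for $q>0$.
\end{Theorem}

If $\pi$ is bimeromorphic, the bigness is automatic. The second theorem is due to Birkar, Cascini, Hacon and McKernan, \cite{bchm}. It was extended to analytic bases by Fujino, \cite{fujino}, and by Das, Hacon and P\u aun, \cite{dhp}.

\begin{Theorem}\label{bchm}
Let $f:W\to Y$ be a projective surjective morphism with connected fibres between complex manifolds, with $Y$ Stein, and let $y\in Y$. Let $(W,\Delta)$ be klt, with $\Delta$ $f$-big, and suppose that $K_W+\Delta$ is not pseudoeffective on the general fibre. After shrinking $Y$ around $y$, there is a finite sequence
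\[W=V_0\dashrightarrow V_1\dashrightarrow\dots\dashrightarrow V_k\]
of $(K+\Delta)$-negative divisorial contractions and flips over $Y$, such that $V_k$ is a Mori fibre space over $Y$. The $V_i$ are projective over $Y$ and $\QQ$-factorial over $y$, and the pairs $(V_i,\Delta_i)$ are klt, where $\Delta_i$ is the push-forward of $\Delta$.
\end{Theorem}

Of a single step $\phi:V\dashrightarrow V^+$ we only use the following. There are projective bimeromorphic morphisms $c:V\to Z$ and $c^+:V^+\to Z$ over $Y$ with $c=c^+\circ\phi$, the divisor $-(K_V+\Delta)$ is $c$-ample, and $\phi^{-1}$ contracts no divisor. For a divisorial contraction, $V^+=Z$. A \emph{Mori fibre space} is a projective surjective morphism $c:V\to Z$ over $Y$, with connected fibres, such that $\dim Z<\dim V$ and $-(K_V+\Delta)$ is $c$-ample.

\section{Roots of the Canonical Bundle in the Minimal Model Program}\label{mmp}

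Throughout this section $t$ is a rational number with $0<t<1$. Spinors correspond to $t=\frac12$.

\subsection{Admissible Triples}

Let $Y$ be a small Stein neighbourhood of a point, which we shrink when necessary. We consider normal varieties which are projective over $Y$. On them, line bundles are represented by divisors. Canonical divisors on bimeromorphic varieties are always taken to be the divisors of one and the same meromorphic form.

\begin{Definition}
A triple $(L,P,Q)$ on $V$ is \emph{admissible} if $L$ is an integral Weil divisor, $P$ and $Q$ are effective $\QQ$-divisors, $K_V$, $L$, $P$, $Q$ are $\QQ$-Cartier, the pair $(V,\Delta)$ with $\Delta:=P+Q$ is klt, and
\begin{equation}\label{adm}
L\sim_\QQ t(K_V+\Delta)-Q.
\end{equation}
\end{Definition}

Relation \eqref{adm} is equivalent to
\begin{equation}\label{defN}
N:=L-K_V-P\sim_\QQ-(1-t)(K_V+\Delta).
\end{equation}
We shall twice use an elementary remark.

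\begin{Lemma}\label{push}
Let $\sigma:T\to V$ be a resolution, $L$ an integral $\QQ$-Cartier divisor on $V$, and $F$ an integral divisor on $T$. If $\sigma_*F=L$ and all coefficients of $F-\sigma^*L$ are larger than $-1$, then $\sigma_*\OO_T(F)=\OO_V(L)$.
\end{Lemma}

\begin{proof}
The inclusion $\sigma_*\OO_T(F)\subset\OO_V(L)$ follows from $\sigma_*F=L$. Conversely, let $u$ be a local meromorphic function with $\mathrm{div}(u)+L\geq0$. Then $\mathrm{div}(u\circ\sigma)+\sigma^*L\geq0$. So the coefficients of $\mathrm{div}(u\circ\sigma)+F$ are integers larger than $-1$, hence nonnegative.
\end{proof}

\begin{Lemma}\label{resol}
Let $(L,P,Q)$ be admissible and let $\sigma:T\to V$ be a projective resolution such that $\sigma^*N$ has simple normal crossing support. Put $F:=K_T+\lceil\sigma^*N\rceil$. Then
\[\sigma_*\OO_T(F)=\OO_V(L),\qquad R^q\sigma_*\OO_T(F)=0\quad(q>0).\]
\end{Lemma}

\begin{proof}
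The higher direct images vanish by Theorem~\ref{kv}. As $\lfloor P\rfloor=0$, we have $\sigma_*F=L+\lceil-P\rceil=L$. The divisor $R:=K_T-\sigma^*(K_V+\Delta)$ has coefficients larger than $-1$, and
\[F\geq K_T+\sigma^*N=\sigma^*L+R+\sigma^*Q.\]
Since $\sigma^*Q\geq0$, Lemma~\ref{push} applies.
\end{proof}

\subsection{Contractions, Flips and Mori Fibre Spaces}

\begin{Proposition}\label{step}
Let $(L,P,Q)$ be admissible on $f:V\to Y$. Let $\phi:V\dashrightarrow V^+$ be a $(K_V+\Delta)$-negative divisorial contraction or flip as in Theorem~\ref{bchm}, with $f^+:V^+\to Y$. Then the push-forward $(L^+,P^+,Q^+)$ is admissible and
\[R^qf_*\OO_V(L)\cong R^qf^+_*\OO_{V^+}(L^+)\quad\text{for all }q\geq0.\]
\end{Proposition}

\begin{proof}
By \eqref{defN} there are a meromorphic function $u$ and an integer $n>0$ such that
\[N=-(1-t)(K_V+\Delta)+\tfrac1n\mathrm{div}(u).\]
Since $\phi^{-1}$ contracts no divisor, the same equation, with the same $u$, holds for $N^+=L^+-K_{V^+}-P^+$ on $V^+$. Together with Theorem~\ref{bchm}, this shows that the new triple is admissible.

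Choose a common resolution $\sigma:T\to V$, $\tau:T\to V^+$, projective over $Y$, as in Lemma~\ref{resol}, and let $F=K_T+\lceil\sigma^*N\rceil$. The divisor $N$ is $c$-ample, and every curve contracted by $\tau$ is contracted by $c^+\circ\tau=c\circ\sigma$. Hence $\sigma^*N$ is $\tau$-nef, and Theorem~\ref{kv} gives $R^q\tau_*\OO_T(F)=0$ for $q>0$.

It remains to compute $\tau_*\OO_T(F)$. Every prime divisor of $V^+$ is also one of $V$, so $\tau_*F=\phi_*\sigma_*F=L^+$. Put
\[R=K_T-\sigma^*(K_V+\Delta),\qquad R^+=K_T-\tau^*(K_{V^+}+\Delta^+).\]
The equations for $N$ and $N^+$ give $\sigma^*N=\tau^*N^+-(1-t)(R^+-R)$. Moreover $K_T+\tau^*N^+=\tau^*L^++R^++\tau^*Q^+$. Therefore
\begin{equation}\label{convex}
F\geq K_T+\sigma^*N=\tau^*L^++\big(tR^++(1-t)R\big)+\tau^*Q^+.
\end{equation}
Both pairs are klt and $0<t<1$, so the coefficients of $tR^++(1-t)R$ are larger than $-1$. By Lemma~\ref{push}, $\tau_*\OO_T(F)=\OO_{V^+}(L^+)$.

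By this, Lemma~\ref{resol} and the Leray spectral sequence, both sheaves in the statement are isomorphic to $R^q(f\circ\sigma)_*\OO_T(F)$.
\end{proof}

\begin{Proposition}\label{mfs}
Let $(L,P,Q)$ be admissible on $V$ and let $c:V\to Z$ be a Mori fibre space for $K_V+\Delta$. Then $R^qc_*\OO_V(L)=0$ for all $q\geq0$.
\end{Proposition}

\begin{proof}
Take $\sigma$ and $F$ as in Lemma~\ref{resol}. By \eqref{defN} and $t<1$, the divisor $N$ is $c$-ample, so $\sigma^*N$ is nef and big over $Z$. For $q>0$, Theorem~\ref{kv} gives
\[R^qc_*\OO_V(L)\cong R^q(c\circ\sigma)_*\OO_T(F)=0.\]
A nonzero section of $c_*\OO_V(L)$ over an open set of $Z$ would give, over this set, an effective divisor $L'\sim L$. Then $L'+Q\sim_\QQ t(K_V+\Delta)$ would restrict to an effective divisor on a general fibre. This is impossible, because the fibre has positive dimension, $-(K_V+\Delta)$ is ample on it, and $t>0$.
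\end{proof}

\subsection{A Relative Vanishing Theorem}

\begin{Theorem}\label{relative}
Let $f:W\to Y$ be a projective surjective morphism with connected fibres between compact complex manifolds. Let $\Gamma_1$, $\Gamma_2$ be effective $\QQ$-divisors such that $\Gamma:=\Gamma_1+\Gamma_2$ has simple normal crossing support and coefficients at most $1$. Let $A$, $B$ be nef $\QQ$-line bundles and let $L$ be a line bundle with
\[L\equiv t(K_W+\Gamma+A+B)-\Gamma_2-B.\]
Suppose that $K_W+\Gamma+A+B$ has negative degree on a covering family contracted by $f$. Then $R^qf_*L=0$ and $H^q(W,L)=0$ for all $q\geq0$.
\end{Theorem}

\begin{proof}
We first perturb the data to an admissible triple. Let $H$ be an $f$-ample line bundle and let $C$ be a member of the family. Fix a rational $\varepsilon>0$ with $(K_W+\Gamma+A+B+\varepsilon H)\cdot C<0$. Put $Q'=B+t\varepsilon H$ and define $P'\in\mathrm{Pic}(W)\otimes\QQ$ by the equation
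\[L=t(K_W+\Gamma_1+P')-(1-t)(\Gamma_2+Q').\]
Then $P'\equiv A+(1-t)\varepsilon H$. So $P'$ and $Q'$ are $f$-ample.

Let $y\in Y$ and replace $Y$ by a small Stein neighbourhood of $y$. For small rational $\eta>0$, the classes $P'+\eta\Gamma_1$ and $Q'+\eta\Gamma_2$ are still $f$-ample. For $n\geq2$ sufficiently divisible, choose general divisors $H_1\in|n(P'+\eta\Gamma_1)|$ and $H_2\in|n(Q'+\eta\Gamma_2)|$, and set
\[P=(1-\eta)\Gamma_1+\tfrac1nH_1,\qquad Q=(1-\eta)\Gamma_2+\tfrac1nH_2.\]
By Bertini's theorem, $\Delta=P+Q$ has simple normal crossing support and coefficients smaller than $1$, so $(W,\Delta)$ is klt. Since $P\sim_\QQ\Gamma_1+P'$ and $Q\sim_\QQ\Gamma_2+Q'$, the triple $(L,P,Q)$ is admissible.

The divisor $\Delta$ is $f$-big, and $K_W+\Delta\equiv K_W+\Gamma+A+B+\varepsilon H$. The irreducible members of the family cover a dense subset of the general fibre, and $K_W+\Delta$ has negative degree on them. Hence $K_W+\Delta$ is not pseudoeffective on the general fibre, and Theorem~\ref{bchm} applies.

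By Proposition~\ref{step}, the sheaves $R^qf_*L$ are unchanged along the program. By Proposition~\ref{mfs} and the Leray spectral sequence, they vanish at its end. Thus $R^qf_*L=0$ near the arbitrary point $y$. The Leray spectral sequence of $f$ gives $H^q(W,L)=0$.
\end{proof}

\section{The Vanishing of Harmonic Spinors}\label{vanishing}

The proof of Theorem~\ref{intro1} has three steps:
\begin{enumerate}
\item The cohomology of $K_M^{1/2}$ injects into that of a line bundle $L_W$ on the modification $W$ of Proposition~\ref{mrc}.
\item $L_W$ is a square root of $K_W+\Gamma$, for a reduced exceptional divisor $\Gamma$.
\item $L_W$ has no cohomology, by Theorem~\ref{relative}.
\end{enumerate}
We carry them out for an arbitrary root of $K_M$.

\subsection{Uniruled K\"ahler Manifolds}

\begin{Lemma}\label{inject}
Let $p:W\to M$ be a modification between compact complex manifolds, and let $E\sim K_W-p^*K_M$ be the divisor of its Jacobian. For every line bundle $L$ on $M$ and every integral divisor $G$ with $0\leq G\leq E$, the pull-back $H^q(M,L)\to H^q(W,p^*L+G)$ is injective.
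\end{Lemma}

\begin{proof}
Write the Jacobian as $s_Gs_{E-G}$, where $s_G$ and $s_{E-G}$ are sections defining $G$ and $E-G$. Let $\alpha$ and $\beta$ be Dolbeault representatives of classes in $H^q(M,L)$ and $H^{m-q}(M,K_M-L)$. The forms $s_G\,p^*\alpha$ and $s_{E-G}\,p^*\beta$ are $\bar\partial$-closed and take values in $p^*L+G$ and $K_W-(p^*L+G)$. By the change of variables formula,
\[\int_Ws_G\,p^*\alpha\wedge s_{E-G}\,p^*\beta=\int_M\alpha\wedge\beta.\]
If $s_G\,p^*\alpha$ is exact, the right hand side vanishes for all $\beta$. Then $\alpha$ is exact by Serre duality.
\end{proof}

\begin{Theorem}\label{roots}
Let $M$ be a uniruled compact K\"ahler manifold and let $L$ be a holomorphic line bundle with $L\equiv tK_M$ for some rational $0<t<1$. Then $H^q(M,L)=0$ for all $q\geq0$.
\end{Theorem}

\begin{proof}
Take $p$ and $f$ as in Proposition~\ref{mrc} and write $K_W=p^*K_M+\sum a_iE_i$, with integers $a_i\geq1$. Set
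\[b_i=\lfloor t(a_i+1)\rfloor,\qquad L_W=p^*L+\sum b_iE_i.\]
Then $0\leq b_i\leq a_i$, so $H^q(M,L)$ injects into $H^q(W,L_W)$ by Lemma~\ref{inject}.

Since $-(1-t)<b_i-ta_i\leq t$, we can write
\[b_i-ta_i=t\gamma_i'-(1-t)\gamma_i''\]
with rational $\gamma_i',\gamma_i''\in[0,1]$, at most one of which is nonzero. With $\Gamma_1=\sum\gamma_i'E_i$, $\Gamma_2=\sum\gamma_i''E_i$ and $\Gamma=\Gamma_1+\Gamma_2$, this reads
\[L_W\equiv t(K_W+\Gamma)-\Gamma_2.\]
The general curve $C$ of Proposition~\ref{mrc} does not meet $\Gamma$, so $(K_W+\Gamma)\cdot C=K_W\cdot C<0$. Theorem~\ref{relative}, with $A=B=0$, gives $H^q(W,L_W)=0$.
\end{proof}

\begin{Theorem}\label{main}
Let $(M,g,J)$ be a compact K\"ahler spin manifold with a nontrivial harmonic spinor. Then $M$ is not uniruled, $K_M$ is pseudoeffective, and $\int_MS\,dv_g\leq0$. If the integral vanishes, then the K\"ahler class of $g$ contains a Ricci-flat metric with a nontrivial parallel spinor.
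\end{Theorem}

\begin{proof}
By \eqref{hitchin}, $H^r(M,K_M^{1/2})\neq0$ for some $r$. By Theorem~\ref{roots} with $t=\frac12$, the manifold is not uniruled. So $c_1(K_M)$ contains a closed positive current $\Theta$, by Theorem~\ref{psef}. Formula \eqref{total} becomes
\[\int_MS\,dv_g=-\frac{4\pi}{(m-1)!}\int_M\Theta\wedge\omega^{m-1}\leq0.\]
If equality holds, then $\Theta=0$, so $c_1(M)=0$ in real cohomology. By Yau's theorem, \cite{yau78}, the class $[\omega]$ contains a Ricci-flat metric. This metric has a nontrivial harmonic spinor by \eqref{hitchin}, and the spinor is parallel by the Lichnerowicz formula.
\end{proof}

\begin{Remark}
If $M$ is projective, one may take $W=M$ and let $Y$ be a point. The proof then uses only \cite{bchm}, \cite{bdpp} and the algebraic Kawamata--Viehweg theorem.

The K\"ahler hypothesis in Theorem~\ref{roots} cannot be dropped. The twistor space $Z$ of a K3 surface is covered by rational curves and has a holomorphic projection $\pi:Z\to\PP^1$ with $K_Z=\pi^*\OO(-4)$. The group $H^1(Z,\pi^*\OO(-2))$ contains $H^1(\PP^1,\OO(-2))\neq0$.
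\end{Remark}

\subsection{$\mathrm{Spin}^c$ Structures}

For any holomorphic line bundle $L$, the bundle $\Lambda^{0,*}M\otimes L$ is the spinor bundle of a $\mathrm{Spin}^c$ structure with determinant $2L-K_M$. For the Chern connection, its harmonic spinors are given by $H^*(M,L)$. The Lichnerowicz formula excludes them if $S$ dominates the curvature of the determinant at every point. On projective manifolds a cohomological condition suffices.

\begin{Theorem}\label{twisted}
Let $L$ be a line bundle on a projective manifold $M$, and write $2L-K_M\equiv A-B$ with nef $\QQ$-line bundles $A$ and $B$. If $K_M+A+B$ is not pseudoeffective, then $H^q(M,L)=0$ for all $q$. This is the case if, for some K\"ahler metric,
\[\int_MS\,dv_g>\frac{4\pi}{(m-1)!}\,c_1(A+B)\cdot[\omega]^{m-1}.\]
\end{Theorem}

\begin{proof}
We have $L\equiv\frac12(K_M+A+B)-B$. By Theorem~\ref{psef}(i), $K_M+A+B$ has negative degree on some covering family. Apply Theorem~\ref{relative} with $Y$ a point and $\Gamma=0$. By \eqref{total}, the displayed inequality says that $c_1(K_M+A+B)\cdot[\omega]^{m-1}<0$, which excludes pseudoeffectivity.
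\end{proof}

For $L=\OO(j)$ on $\PP^m$, the hypothesis can be fulfilled exactly when $|2j+m+1|<m+1$, that is, when $-m\leq j\leq-1$. These are precisely the line bundles without cohomology.

\subsection{Bimeromorphic Invariance}

By \eqref{hitchin}, the numbers $h^r$ do not depend on the K\"ahler metric. They do not even depend on the bimeromorphic model.

\begin{Theorem}\label{bimer}
Let $M\dashrightarrow M'$ be a bimeromorphic map between compact K\"ahler spin manifolds. Suppose that it identifies dense Zariski open subsets of $M$ and $M'$ together with their spin structures. Then $h^r(M)=h^r(M')$ for all $r$.
\end{Theorem}

\begin{proof}
Let $L$ and $L'$ be the square roots of $K_M$ and $K_{M'}$. By Hironaka's theorem there is a composition $p:W\to M$ of blow-ups such that the induced map $p':W\to M'$ is holomorphic. Each centre is smooth and has normal crossings with the exceptional divisor of the preceding blow-ups. Let $E$ and $E'$ be the Jacobian divisors of $p$ and $p'$, and put $L_W=p^*L+\lceil E/2\rceil$.

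We first check that $H^r(W,L_W)\cong H^r(M,L)$, one blow-up at a time. Suppose that the centre has codimension $d\geq2$ and lies in the exceptional components $E_i$, $i\in I$, whose coefficients in the Jacobian divisor are $a_i$. Let $k\leq d$ be the number of odd $a_i$. The new exceptional divisor $E_0$ has coefficient $a_0=d-1+\sum_Ia_i$. So the new line bundle is the pull-back of the old one plus $eE_0$, where
\[e=\Big\lceil\frac{a_0}2\Big\rceil-\sum_{i\in I}\Big\lceil\frac{a_i}2\Big\rceil=\Big\lceil\frac{d-1-k}{2}\Big\rceil\in[0,d-1].\]
For $e$ in this range, the direct image of $\OO(eE_0)$ is $\OO$ and the higher direct images vanish. This proves the claim.

The identification of the spin structures is a section of $p'^*L'-p^*L$ over a Zariski open set. Its square is meromorphic on $W$ with divisor $E-E'$, so the section is meromorphic with divisor $(E-E')/2$. In particular $(E-E')/2$ is integral, and $L_W\cong p'^*L'+\lceil E'/2\rceil$. Lemma~\ref{inject} now gives $h^r(M')\leq\dim H^r(W,L_W)=h^r(M)$. The opposite inequality follows by symmetry.
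\end{proof}

\subsection{An Example}

The first uniruled manifolds with only negative total scalar curvatures were given in \cite{sw}. Here is one which is spin.

\begin{Example}\label{example}
Let $\phi_1,\phi_2$ be two general $\CC^4$-valued forms of degree $5$ on $\PP^{21}$, and set
\begin{align*}
M&=\{([v],x)\in\PP^3\times\PP^{21}:\ \phi_1(x),\phi_2(x)\in\CC v\},\\
M^+&=\{([s],x)\in\PP^1\times\PP^{21}:\ s_1\phi_1(x)+s_2\phi_2(x)=0\}.
\end{align*}
These are zero sets of general sections of the globally generated bundles $(\mathcal{Q}\boxtimes\OO(5))^{\oplus2}$ and $\OO(1,5)^{\oplus4}$, where $\mathcal{Q}$ is the tautological quotient bundle on $\PP^3$. So both are smooth of dimension $18$. The projections to $\PP^{21}$ identify them away from the set $\{\phi_1=\phi_2=0\}$. This set has dimension $13$, and its preimages have dimensions $16$ and $14$. Hence $M$ and $M^+$ are isomorphic in codimension one.

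The general fibre of $M^+\to\PP^1$ is an intersection of four quintics in $\PP^{21}$, which is Fano. So $M$ is uniruled. By the Lefschetz theorem for $M^+$, we have $h^{2,0}(M)=0$ and $h^{1,1}(M)=2$. The hyperplane classes $h$ and $H$ of the two factors are nef and not ample on $M$, so they span its nef cone. By adjunction $K_M=-2h+8H$, so $M$ is spin.

The class of $M$ is $\big(\sum_{i=0}^3h^i(5H)^{3-i}\big)^2$. Thus $h^jH^{18-j}=(4-j)5^{3+j}$ on $M$ for $0\leq j\leq4$, and
\[K_M\cdot h^jH^{17-j}=(2+2j)\,5^{3+j}>0\quad(0\leq j\leq3),\]
while $h^4=0$. By \eqref{total}, every K\"ahler metric on $M$ has negative total scalar curvature. By Theorem~\ref{main}, none of them has a nontrivial harmonic spinor.
\end{Example}

\section{Small Eigenvalues in a K\"ahler Class}

By \eqref{norms}, the norm of a section of $\s{0}$ involves the square root of the volume density. If the volume of a shell concentrates near a set of measure zero, then the integral of this square root over the shell is small. A local holomorphic spinor can then be cut off in the shell at almost no cost.

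\subsection{The Local Model}

Let $n\geq2$. On $\CC^n$ put $\mu(z)=\max_j|z_j|^2$ and, for positive integers $\nu$,
\[\phi_\nu(z)=\bigg(\Big(1+\frac{|z|^2}{2n}\Big)^\nu+\sum_{j=1}^n|z_j|^{2\nu}\bigg)^{1/\nu}.\]
Then $0<\phi_\nu\leq\phi_1\leq2(1+|z|^2)$. With $\phi_\infty=\max\big(1+\frac{|z|^2}{2n},\mu\big)$, we also have
\begin{equation}\label{sandwich}
\phi_\infty\leq\phi_\nu\leq(n+1)^{1/\nu}\phi_\infty.
\end{equation}

\begin{Lemma}\label{model}
The form $\omega_\nu=\ddb\phi_\nu$ is K\"ahler and $|\bar\partial\phi_\nu|^2_{\omega_\nu}\leq\phi_\nu$. The determinants $\delta_\nu=\det(\partial_j\bar\partial_k\phi_\nu)$ converge to $(2n)^{-n}$ uniformly on $\{\mu\leq\frac12\}$, and
\[\lim_{\nu\to\infty}\int_{\mathcal{A}}\sqrt{\delta_\nu}\,dx=0,\qquad\text{where }\mathcal{A}=\{2<\mu\leq4\}.\]
\end{Lemma}

\begin{proof}
Expanding the first term, we can write $\phi_\nu^\nu=1+|F|^2$, where $F$ is a polynomial map whose components include nonzero multiples of $z_1,\dots,z_n$. Hence $\log\phi_\nu$ is strictly plurisubharmonic. The first two claims follow from
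\[\omega_\nu=\phi_\nu\,\ddb\log\phi_\nu+\phi_\nu^{-1}\,i\partial\phi_\nu\wedge\bar\partial\phi_\nu.\]

Consider an open set on which one of the functions $1+\frac{|z|^2}{2n},|z_1|^2,\dots,|z_n|^2$ is strictly larger than the others, and call this function $\rho$. There $\phi_\nu=\rho\,(1+\sum_l\theta_l^\nu)^{1/\nu}$ with smooth functions $0\leq\theta_l<1$. So $\phi_\nu\to\rho$ locally uniformly with all derivatives.

On $\{\mu<1\}$ we have $\rho=1+\frac{|z|^2}{2n}$, which gives the third claim. On $\mathcal{A}$ we have $1+\frac{|z|^2}{2n}\leq1+\frac\mu2<\mu$. So near almost every point of $\mathcal{A}$ we have $\rho=|z_j|^2$ for some $j$. The complex Hessian of this function has rank one and $n\geq2$. Thus $\delta_\nu\to0$ almost everywhere on $\mathcal{A}$.

The $\phi_\nu$ are plurisubharmonic and locally uniformly bounded. By the Chern--Levine--Nirenberg inequality, \cite[Ch.~III]{demailly}, $\int_{\mathcal{A}}\delta_\nu\,dx$ is bounded. So $\sqrt{\delta_\nu}$ is bounded in $L^2(\mathcal{A})$ and tends to zero almost everywhere. By Egorov's theorem and the Cauchy--Schwarz inequality, it tends to zero in $L^1(\mathcal{A})$.
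\end{proof}

\begin{Proposition}\label{trap}
For every $k$ there are numbers $\varepsilon_\nu\to0$ and, for large $\nu$, $k$-dimensional spaces $\mathcal{E}_\nu$ of smooth sections of the bundle $\mathrm{\Sigma}_0$ of $(\CC^n,\omega_\nu)$, supported in $\{\mu\leq4\}$, such that
\[\|D\psi\|^2\leq\varepsilon_\nu\|\psi\|^2\quad\text{for all }\psi\in\mathcal{E}_\nu.\]
\end{Proposition}

\begin{proof}
Fix a smooth function $\chi$ equal to $1$ on $(-\infty,3]$ and to $0$ on $[4,\infty)$. Fix a $k$-dimensional space of holomorphic polynomials $u$, and let $\mathcal{E}_\nu$ consist of the spinors $\psi=\chi(\phi_\nu)\,u\,(dz)^{1/2}$.

By \eqref{sandwich}, $\psi$ is supported in $\{\mu\leq4\}$, and $\chi(\phi_\nu)=1$ on $\{\mu\leq2\}$ for large $\nu$. So $\bar\partial(\chi(\phi_\nu)u)=u\,\chi'(\phi_\nu)\bar\partial\phi_\nu$ vanishes outside $\mathcal{A}$, and its length is at most $2|u|\sup|\chi'|$ by Lemma~\ref{model}. From \eqref{norms} and Lemma~\ref{model} we get, for large $\nu$,
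\[\|D\psi\|^2\leq C\sup_{\{\mu\leq4\}}|u|^2\int_{\mathcal{A}}\sqrt{\delta_\nu}\,dx,\qquad\|\psi\|^2\geq C^{-1}\int_{\{\mu\leq1/2\}}|u|^2\,dx,\]
with $C$ independent of $\nu$ and $u$. All norms on the chosen space of polynomials are equivalent, so the claim follows from Lemma~\ref{model}.
\end{proof}

\subsection{Inserting the Model}

\begin{Lemma}\label{glue}
Let $U$ be a nonempty open subset of a K\"ahler manifold $(M^{2m},\omega)$. Let $\Phi_\nu$ be smooth strictly plurisubharmonic functions on $\CC^m$ with $0\leq\Phi_\nu\leq4(1+|z|^2)$. There are a holomorphic chart $z$ in $U$ and a constant $a>0$, both independent of $\nu$, and functions $v_\nu\in C_c^\infty(U)$, such that $\omega+\ddb v_\nu$ is K\"ahler and equals $a\,\ddb\Phi_\nu$ on the ball $\{|z|^2\leq4m\}$.
\end{Lemma}

\begin{proof}
Near a point of $U$ choose coordinates $w$ and a potential $u$ with $\omega=\ddb u$ and $u=|w|^2+O(|w|^3)$. Put $w=sz$. For small $s>0$, the ball $\mathcal{B}=\{|z|^2\leq8m+12\}$ lies in $U$, and $\big|s^{-2}u-|z|^2\big|\leq1$ on $\mathcal{B}$.

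The function $\Psi_\nu=\frac18\Phi_\nu+4m+3$ satisfies
\[\Psi_\nu\geq|z|^2+2\quad\text{for }|z|^2\leq4m+1,\qquad\Psi_\nu\leq|z|^2-2\quad\text{for }|z|^2\geq8m+11.\]
Let $\widetilde{\max}$ be a regularized maximum, \cite[Ch.~I]{demailly}, which agrees with the maximum when its arguments differ by at least $1$. Then $u_\nu=s^2\,\widetilde{\max}(s^{-2}u,\Psi_\nu)$ is smooth and strictly plurisubharmonic on $\mathcal{B}$. It equals $u$ near $\partial\mathcal{B}$, and it equals $s^2\Psi_\nu$ where $|z|^2\leq4m+1$. Take $v_\nu=u_\nu-u$, extended by zero, and $a=s^2/8$.
\end{proof}

\begin{Theorem}\label{small}
Let $(M^{2m},g,J)$ be a compact K\"ahler spin manifold with $m\geq2$, and let $U\subset M$ be open and nonempty. There are functions $v_\nu\in C_c^\infty(U)$ such that the forms $\omega+\ddb v_\nu$ are K\"ahler and
\[\lim_{\nu\to\infty}\lambda_{r,k}(\omega+\ddb v_\nu)=0\quad\text{for all }0\leq r\leq m\text{ and }k\geq1.\]
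\end{Theorem}

\begin{proof}
By \eqref{susy} it suffices to treat $r=0$ and $2\leq r\leq m-2$. For each of these values choose a nonempty open set $U_r\subset U$, in such a way that these sets are disjoint. In $U_0$ apply Lemma~\ref{glue} to $\Phi_\nu=\phi_\nu$ on $\CC^m$. In $U_r$, for $2\leq r\leq m-2$, apply it to
\[\Phi_\nu(z',z'')=\phi_\nu(z')+\phi_\nu(z''),\qquad(z',z'')\in\CC^r\times\CC^{m-r};\]
here both factors have dimension at least two. Let $v_\nu$ be the sum of the resulting functions.

Fix $k$ and set $k'=k+h^r$. For $r=0$, Proposition~\ref{trap} provides a $k'$-dimensional space of sections of $\mathrm{\Sigma}_0$ on the model whose Rayleigh quotients tend to zero uniformly.

For $2\leq r\leq m-2$ the model is a Riemannian product. Take a nonzero test spinor $\psi'$ on $\CC^r$ and a $k'$-dimensional space of test spinors $\psi''$ on $\CC^{m-r}$, as in Proposition~\ref{trap}. Then $\mathfrak{j}\psi'$ is a section of the top summand $\mathrm{\Sigma}_r$ over $\CC^r$, so $\psi=\mathfrak{j}\psi'\otimes\psi''$ is a section of $\mathrm{\Sigma}_r$ over $\CC^m$. The square of the Dirac operator of a product is the sum of those of the factors. Hence
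\[\frac{\|D\psi\|^2}{\|\psi\|^2}=\frac{\|D\psi'\|^2}{\|\psi'\|^2}+\frac{\|D\psi''\|^2}{\|\psi''\|^2}\longrightarrow0\]
uniformly on this space.

In both cases the test spinors are supported in the ball $\{|z|^2\leq4m\}$. The spin structure of the ball is unique, and the metric on it is a fixed multiple of the model metric. So the test spinors extend by zero to sections of $\s{r}$, and their Rayleigh quotients still tend to zero. By the min-max principle, the $k'$-th eigenvalue of $D^2$ on $\s{r}$ tends to zero. The kernel has dimension $h^r$ for every $\nu$, so this eigenvalue is $\lambda_{r,k}$.
\end{proof}

Combining Theorems~\ref{main} and~\ref{small} with B\"ar's inequality, we obtain the answer to both questions of the introduction.

\begin{Corollary}
Let $M$ be a compact K\"ahler spin manifold of complex dimension $m$, and fix a K\"ahler class of positive total scalar curvature. The Dirac operator of every metric in this class is invertible. The infimum over the class of the smallest eigenvalue of $D^2$ is positive if $m=1$ and zero if $m\geq2$.
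\end{Corollary}

\begin{thebibliography}{99}

\bibitem{ammann} \textsc{B. Ammann,} {\sl A spin-conformal lower bound of the first positive Dirac eigenvalue}, Diff. Geom. Appl. {\bf 18} (2003), 21--32.

\bibitem{baer} \textsc{Ch. B\"ar,} {\sl Lower eigenvalue estimates for Dirac operators}, Math. Ann. {\bf 293} (1992), 39--46.

\bibitem{bchm} \textsc{C. Birkar, P. Cascini, C. Hacon, J. McKernan,} {\sl Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. {\bf 23} (2010), 405--468.

\bibitem{bdpp} \textsc{S. Boucksom, J.-P. Demailly, M. P\u aun, Th. Peternell,} {\sl The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. {\bf 22} (2013), 201--248.

\bibitem{campana} \textsc{F. Campana,} {\sl Orbifolds, special varieties and classification theory: an appendix}, Ann. Inst. Fourier {\bf 54} (2004), 631--665.

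\bibitem{ch} \textsc{B. Claudon, A. H\"oring,} {\sl Projectivity criteria for K\"ahler morphisms}, arXiv:2404.13927.

\bibitem{dhp} \textsc{O. Das, C. Hacon, M. P\u aun,} {\sl On the $4$-dimensional minimal model program for K\"ahler varieties}, Adv. Math. {\bf 443} (2024), 109615.

\bibitem{demailly} \textsc{J.-P. Demailly,} {\sl Complex Analytic and Differential Geometry}, Institut Fourier, Grenoble (2012).

\bibitem{fr} \textsc{Th. Friedrich,} {\sl Der erste Eigenwert des Dirac-Operators einer kompakten Riemannschen Mannigfaltigkeit nichtnegativer Skalarkr\"ummung}, Math. Nachr. {\bf 97} (1980), 117--146.

\bibitem{fujino} \textsc{O. Fujino,} {\sl Minimal model program for projective morphisms between complex analytic spaces}, arXiv:2201.11315.

\bibitem{hw} \textsc{G. Heier, B. Wong,} {\sl Scalar curvature and uniruledness on projective manifolds}, Comm. Anal. Geom. {\bf 20} (2012), 751--764.

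\bibitem{hij} \textsc{O. Hijazi,} {\sl Eigenvalues of the Dirac operator on compact K\"ahler manifolds}, Comm. Math. Phys. {\bf 160} (1994), 563--579.

\bibitem{hitchin} \textsc{N. Hitchin,} {\sl Harmonic spinors}, Adv. Math. {\bf 14} (1974), 1--55.

\bibitem{kirch86} \textsc{K.-D. Kirchberg,} {\sl An estimation for the first eigenvalue of the Dirac operator on closed K\"ahler manifolds of positive scalar curvature}, Ann. Global Anal. Geom. {\bf 4} (1986), 291--325.

\bibitem{kirch90} \textsc{K.-D. Kirchberg,} {\sl The first eigenvalue of the Dirac operator on K\"ahler manifolds}, J. Geom. Phys. {\bf 7} (1990), 449--468.

\bibitem{kmm} \textsc{J. Koll\'ar, Y. Miyaoka, S. Mori,} {\sl Rationally connected varieties}, J. Algebraic Geom. {\bf 1} (1992), 429--448.

\bibitem{km} \textsc{J. Koll\'ar, S. Mori,} {\sl Birational Geometry of Algebraic Varieties}, Cambridge Tracts in Math. {\bf 134}, Cambridge University Press (1998).

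\bibitem{lich} \textsc{A. Lichnerowicz,} {\sl Spineurs harmoniques}, C. R. Acad. Sci. Paris {\bf 257} (1963), 7--9.

\bibitem{lott} \textsc{J. Lott,} {\sl Eigenvalue bounds for the Dirac operator}, Pacific J. Math. {\bf 125} (1986), 117--126.

\bibitem{am1} \textsc{A. Moroianu,} {\sl La premi\`ere valeur propre de l'op\'erateur de Dirac sur les vari\'et\'es k\"ahl\'eriennes compactes}, Comm. Math. Phys. {\bf 169} (1995), 373--384.

\bibitem{am2} \textsc{A. Moroianu,} {\sl K\"ahler manifolds with small eigenvalues of the Dirac operator and a conjecture of Lichnerowicz}, Ann. Inst. Fourier {\bf 49} (1999), 1637--1659.

\bibitem{nak} \textsc{N. Nakayama,} {\sl The lower semi-continuity of the plurigenera of complex varieties}, Adv. Stud. Pure Math. {\bf 10} (1987), 551--590.

\bibitem{ou} \textsc{W. Ou,} {\sl A characterization of uniruled compact K\"ahler manifolds}, arXiv:2501.18088.

\bibitem{pilca} \textsc{M. Pilca,} {\sl K\"ahlerian twistor spinors}, Math. Z. {\bf 268} (2011), 223--255; arXiv:0812.3315.

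\bibitem{sha} \textsc{Z. Sha,} {\sl Positive scalar curvature K\"ahler cones on compact complex surfaces}, arXiv:2609.27870.

\bibitem{sw} \textsc{Z. Sha, J. Wang,} {\sl Uniruledness and the sign of total scalar curvature}, arXiv:2609.26640.

\bibitem{teleman} \textsc{C. Teleman,} {\sl The quantization conjecture revisited}, Ann. of Math. {\bf 152} (2000), 1--43.

\bibitem{yau74} \textsc{S.-T. Yau,} {\sl On the curvature of compact Hermitian manifolds}, Invent. Math. {\bf 25} (1974), 213--239.

\bibitem{yau78} \textsc{S.-T. Yau,} {\sl On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation I}, Comm. Pure Appl. Math. {\bf 31} (1978), 339--411.

\end{thebibliography}
\end{document}
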